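\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}
\newtheorem*{thmc*}{Theorem C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Prym map in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, including those of characteristic two, we prove the generic Torelli theorem for Prym varieties, show that the Prym map has degree $27$ in genus six, and show that $\cA_4$ and $\cA_5$ are unirational.
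\end{abstract}

\maketitle

A connected \'etale double cover $C\to D$ of a smooth projective curve of genus $g$ determines a principally polarized abelian variety of dimension $g-1$, its \emph{Prym variety}
\[ P=\ker(\Nm:\Pic^0C\to\Pic^0D)^0. \]
Over the complex numbers, the generic behavior of this construction is classical. A general principally polarized abelian variety of dimension at most $5$ is a Prym variety, and in dimension $5$ it is so in exactly $27$ ways. From dimension $6$ on, a general Prym variety determines its cover.

In characteristic $2$ the covers are Artin--Schreier covers, and the usual tools are missing. The sheaf $\cO_C$ does not split into eigenspaces, so there is no Prym-canonical line bundle. When the cover degenerates, its involution can become wildly ramified, or even trivial on a component, so Beauville's admissible covers \cite{BeaS} no longer account for the limits. Nor do the complex results simply specialize: dominance, generic injectivity and unirationality are not formally inherited by a reduction modulo $p$.

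The Prym variety itself does survive. Mumford's construction \cite{Mum} has been extended to characteristic $2$ by Achter--Casalaina-Martin \cite{AC} and by Ciurca \cite{Ciu}, who applies it to cubic threefolds. Let $\cR_g$ be the stack of connected \'etale double covers of curves of genus $g\geq2$, and $\cA_n$ the stack of principally polarized abelian varieties of dimension $n$. We then have a \emph{Prym map}
\[ \cP_g:\cR_g\to\cA_{g-1} \]
over $\Z$. We determine its generic behavior on every fiber, beginning with low genus (Theorem \ref{thma}).

\begin{thma*}
Over every field, $\cP_g$ is dominant and generically smooth for $g\leq6$, and $\cP_6$ has degree $27$.
\end{thma*}

Over $\mathbb C$, dominance goes back to Wirtinger \cite{Wir} (see also \cite{BeaS}), and the degree is due to Donagi--Smith \cite{DS}. We test dominance on the monodromy of a totally degenerate cover, as Alexeev--Donagi--Farkas--Izadi--Ortega \cite{ADFIO} do for $\cA_6$. For the antipodal involution of the dodecahedron the relevant determinant is $\pm1$, so one example serves for all primes. The degree is then transported from characteristic $0$ by Donagi's tetragonal construction \cite{DonF}.

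Our main result is the generic Torelli theorem (Theorem \ref{thmb}).

\begin{thmb*}
Over every field, $\cP_g$ is birational onto its image for all $g\geq7$.
\end{thmb*}

The bound is sharp by Theorem A. The complex case is the theorem of Friedman--Smith \cite{FS}; in larger genus there are other proofs, by Kanev \cite{Kan} and Welters \cite{Wel} among others. All of them exclude characteristic $2$. The use of a degeneration goes back to \cite{FS,Kan}, and recovering a cover from its difference surface in $P$ is in the spirit of \cite{Wel} and of Marcucci--Pirola \cite{MP}. What replaces the theory of admissible covers here is Lemma \ref{lem:limit}: a count of moduli shows that wild limits cannot occur over one well-chosen boundary point.

Finally we parametrize the covers of genus $5$ and $6$ (Theorem \ref{thmc}).

\begin{thmc*}
Over every field, $\cR_5$, $\cR_6$, $\cA_4$ and $\cA_5$ are separably unirational.
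\end{thmc*}

In characteristic $0$ this is due to Clemens \cite{Cle} for $\cA_4$, and to Donagi \cite{DonU}, Mori--Mukai \cite{MM} and Verra \cite{Ver} for $\cR_6$ and $\cA_5$; see \cite{ILS} for $\cR_5$ and \cite{LS} for arithmetic refinements. We use the nodal conic bundles of Farkas--Verra \cite{FV}, and show that their discriminant map is smooth over $\Z$.

To our knowledge all three theorems are new in characteristic $2$. The proofs are uniform, so they also recover the known cases in other characteristics. The statements concern generic points; we do not construct a proper extension of $\cP_g$ in characteristic $2$.

Section 1 sets up the Prym map over $\Z$, and Section 2 computes two of its degenerations. Theorems A and B are proved in Section 3, and Theorem C in Section 4.

\section{Double covers}

Throughout, $k$ is an algebraically closed field of any characteristic. A \emph{generic} point of an irreducible stack over $k$ is a point, with values in an algebraically closed extension of $k$, lying over the generic point. An object over such an extension \emph{has $m$ moduli} if $m$ is the least transcendence degree over $k$ of an algebraically closed field of definition. We identify a principally polarized abelian variety with its dual.

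Over any base, a double cover is locally given by a quadratic algebra with equation $z^2=tz-n$, and it is \'etale exactly when the discriminant $t^2-4n$ is a unit \cite[\S3]{Voi}. In that case $2$ and $t$ generate the unit ideal, so the trace is surjective. We write $\sigma$ for the involution $z\mapsto t-z$.

Let $\cR_g'\supset\cR_g$ be the stack of connected \'etale double covers $\pi:C\to D$ with $D$ stable of genus $g$. \'Etale covers deform uniquely with their base, so $\cR'_g$ is \'etale over $\overline{\cM}_g$. It is therefore smooth over $\Z$ of relative dimension $3g-3$.

The stack $\cR_g\otimes k$ is irreducible, because the monodromy of $\cM_g\otimes k$ is transitive on the nonzero elements of $H^1(D,\Z/2\Z)$ for $D$ generic. Indeed, the monodromy group is $\mathrm{Sp}_{2g}(\F_2)$ in characteristic different from $2$ \cite{DM}, and $\mathrm{GL}_g(\F_2)$ in characteristic $2$ \cite{Eke}. Also, the $\ell$-adic monodromy is $\mathrm{Sp}_{2g}(\Z_\ell)$ for $\ell$ invertible in $k$ \cite{DM}. Hence the generic Jacobian has endomorphism ring $\Z$, and so does the generic point of $\cA_g\otimes k$.

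For the following construction, compare \cite{AC} and \cite[\S2]{Ciu}.

\begin{prop}\label{prop:prym}
Let $J=\Pic^0C$. Then $P=(\ker\Nm)^0$ is a semi-abelian scheme over $\cR_g'$; let $i:P\to J$ be the inclusion. Over $\cR_g$, the polarization of $J$ restricts to twice a principal polarization of $P$. The adjoint $\rho:J\to P$ of $i$ is smooth, and
\[ i\rho=1-\sigma,\qquad \rho i=2. \]
\end{prop}

\begin{proof}
On Lie algebras, $\Nm$ is the map $H^1(C,\cO_C)\to H^1(D,\cO_D)$ induced by the trace, which is surjective. So $\Nm$ is smooth and $P$ is semi-abelian.

Over $\cR_g$, let $\lambda=i^\vee i:P\to P^\vee$. In characteristic $0$ it is twice a principal polarization \cite{Mum}. As $P[2]$ is flat over $\Z$, it is killed by $\lambda$ everywhere, so $\lambda=2\xi$ with $\xi$ a principal polarization. The map $\rho=\xi^{-1}i^\vee$ is dual to a closed immersion of abelian schemes, hence smooth. It is multiplication by $2$ on $P$ and vanishes on $\pi^*\Pic^0D$, and the formulas follow.
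\end{proof}

We need two facts about the base curve.

\begin{lem}\label{lem:bir}
Let $N$ be a generic curve of genus $h\geq6$. A nondegenerate morphism $f:N\to\PP^r$ with $r\geq h-3$ and $\deg f^*\cO(1)\leq2h-2$ is birational onto its image.
\end{lem}

\begin{proof}
Suppose $f$ has degree $m\geq2$ onto its image $Y$. Then $h-3\leq\deg Y\leq(2h-2)/m$, so $m\leq3$ and $\deg Y\leq h-1$. The Jacobian of $N$ is simple, so $Y$ has geometric genus $0$ or $h$. In the first case $N$ has gonality at most $3$, and hence at most $2h+1<3h-3$ moduli. In the second, Clifford's theorem on the normalization of $Y$ gives $2(h-3)\leq h-1$. Both are absurd.
\end{proof}

For $\nu\in\{4,5\}$, let $\Sigma_\nu$ be the $\Z$-scheme of tuples $(p_1,\dots,p_\nu,F)$, where no three of the points $p_j\in\PP^2$ are collinear and $F$ is a sextic form singular at each $p_j$. The blow-up $S$ of these points is a del Pezzo surface with $-K_S$ very ample, and $F$ ranges over $H^0(S,-2K_S)$. Thus $\Sigma_\nu$ is a vector bundle over an open subset of $(\PP^2)^\nu$.

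Let $\Sigma_\nu^\circ$ be the open subset where the curve $D\in|-2K_S|$ is smooth and transverse to the exceptional curves. It is dense in every fiber by Bertini's theorem, and there $D$ has genus $10-\nu$.

\begin{lem}\label{lem:dp}
The morphism $\Sigma_\nu^\circ\to\cM_{10-\nu}$ is smooth.
\end{lem}

\begin{proof}
Both sides are smooth over $\Z$, so we check surjectivity on tangent spaces over $k$. Every first-order deformation of $(S,D)$ is obtained by moving the $p_j$ and $F$. The cokernel of $H^1(T_S(-\log D))\to H^1(T_D)$ embeds in $H^2(T_S(-D))$, which is dual to $H^0(\Omega_S^1(-K_S))=H^0(T_S)$. This group is zero, since a $3\times3$ matrix with four eigenvectors in general position is scalar.
\end{proof}

\section{Degenerations}

We use the following facts from \cite[Expos\'e IX]{SGA} and \cite[III.7--9, IV.5.7]{FC}. They hold in all characteristics.

\begin{enumerate}
\item[(a)] Suppose a principally polarized abelian variety over a discretely valued field has semi-abelian reduction, and let $X$ be the character group of the toric part. Then $X$ carries a symmetric \emph{monodromy pairing} $b$, and adjoint homomorphisms induce adjoint maps of character groups. For the Jacobian of a stable curve with dual graph $\widetilde\Gamma$, we have $X=H_1(\widetilde\Gamma,\Z)$ and $b(x,x')=\sum_e\ell_ex_ex_e'$, where $\ell_e$ is the thickness of the node $e$.

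\item[(b)] Let $G$ be semi-abelian over $R=k[[t_1,\dots,t_m]]$, principally polarized abelian where $t_1\cdots t_m\neq0$, with closed fiber a torus. Then $\omega_G=X\otimes R$, and there are periods $q(x,x')\in R[1/t_1\cdots t_m]^\times$ whose valuations give the monodromy pairing. Up to sign, the Kodaira--Spencer map on $\Sym^2\omega_G$, which is the codifferential of the map to $\cA_n$, sends $xx'$ to $d\log q(x,x')$.

\item[(c)] Let $\cA_n'$ be the locus of torus rank at most $1$ in a toroidal compactification of $\cA_n$. It is a smooth separated Deligne--Mumford stack. Its boundary divisor classifies extensions of a principally polarized $B$ of dimension $n-1$ by a one-dimensional torus. These are pairs $(B,u)$ with $u\in B$, where an isomorphism $(B,u)\to(B',u')$ is a polarized isomorphism $\alpha$ and a sign $\epsilon$ with $\alpha(u)=\epsilon u'$. A semi-abelian degeneration of torus rank at most $1$ over a normal base defines a morphism to $\cA_n'$. Over a discrete valuation ring, the equation of the boundary pulls back with valuation $b(x,x)$, where $x$ generates $X$.
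\end{enumerate}

The next formula is well known away from characteristic $2$; see \cite{ABH}.

\begin{lem}\label{lem:mono}
Consider a point of $\cR_g'$ over a discrete valuation ring, with smooth generic fiber and dual graphs $\widetilde\Gamma\to\Gamma$. For the Prym variety we have
\[ X=(1-\sigma)H_1(\widetilde\Gamma,\Z),\qquad b(y,y')=\sum_{e\in\Gamma}\ell_e\,y_ey_e', \]
where $y_e$ is the coefficient in $y$ of a chosen lift of the edge $e$.
\end{lem}

\begin{proof}
The map $\rho$ and the identities of Proposition \ref{prop:prym} extend to the semi-abelian models. Since $i$ is an immersion on the closed fiber, $i^*:H_1(\widetilde\Gamma,\Z)\to X$ is surjective. Since $\rho^*$ is injective and $\rho^*i^*=1-\sigma$, the description of $X$ follows. By adjointness, $b(i^*x,i^*x')$ equals the pairing of $(1-\sigma)x$ with $x'$ for the Jacobian. Grouping the two lifts of each edge gives the formula.
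\end{proof}

\begin{prop}\label{prop:smooth}
For $g\leq6$, the map $\cP_g\otimes k$ is generically smooth.
\end{prop}

\begin{proof}
The antipodal quotient of the dodecahedron is a cell decomposition of $\mathbb{RP}^2$ with six faces, any two of which share an edge. Erase an edge between two distinct faces, then prune leaves and suppress bivalent vertices. Repeating this gives, for each $2\leq g\leq6$, a decomposition with $g$ pairwise adjacent faces. Its $1$-skeleton $\Gamma$ is trivalent of genus $g$.

Let $\widetilde\Gamma\subset S^2$ be the preimage of $\Gamma$. Placing a three-pointed line at each vertex turns $\widetilde\Gamma\to\Gamma$ into a point of $\cR_g'(k)$. Its deformation ring is $k[[t_e:e\in\Gamma]]$, where $t_e$ smooths the node $e$, and its Prym variety is a torus.

Let $F_j,\sigma F_j$ $(1\leq j\leq g)$ be the faces of $S^2$, oriented by the sphere. Their boundaries generate $H_1(\widetilde\Gamma,\Z)$, and the only relation is that their sum is zero. The antipodal map reverses orientation, so
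\[ X=\Bigl\{\sum_j c_j\bigl(\partial F_j+\partial(\sigma F_j)\bigr)\Bigr\}\simeq\Z^g/\Z(1,\dots,1). \]
If $e$ separates the faces $j$ and $l$, then $y_e=\pm(c_j-c_l)$. Normalize $c_g=0$. The bilinear forms $y_e\otimes y_e$ then include all $c_j\otimes c_j$ and all $(c_j-c_l)\otimes(c_j-c_l)$, so they span the symmetric bilinear forms on $X$ over $\Z$.

By Lemma \ref{lem:mono}, applied along the arcs $t_e=t^{\ell_e}$, the period $q(y,y')$ is a unit times $\prod_e t_e^{y_ey_e'}$. Regard the Kodaira--Spencer map as taking values in logarithmic forms. By (b), its reduction modulo the maximal ideal is
\[ yy'\longmapsto\pm\sum_e y_ey_e'\,d\log t_e. \]
This is injective on $\Sym^2X\otimes k$ by the previous paragraph. So the codifferential of $\cP_g$ is generically injective.
\end{proof}

Our second degeneration has a single node. Given $M\to N$ in $\cR_{g-1}$ and $p,q\in M$ with distinct images in $N$, put
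\begin{equation}\label{eq:nodal}
C_0=M/(p\sim q,\ \sigma p\sim\sigma q).
\end{equation}
The covers $C_0\to C_0/\sigma$ form an irreducible divisor $\Delta\subset\cR'_g\otimes k$.

\begin{lem}\label{lem:nodal}
Near $\Delta$, the Prym map extends to a morphism to $\cA'_{g-1}$, and the boundary pulls back to $\Delta$ with multiplicity one. It sends \eqref{eq:nodal} to $(B,u)$, where $B$ is the Prym variety of $M\to N$ and $u=\rho(p-q)$.
\end{lem}

\begin{proof}
The graph $\widetilde\Gamma$ consists of two loops $x,\sigma x$, so $X$ is generated by $y=x-\sigma x$, with $y_e=\pm1$. The first assertion follows from (c) and Lemma \ref{lem:mono}.

On toric parts, the norm is the product map $\mathbb G_m^2\to\mathbb G_m$. Its kernel is connected, so $P$ is an extension of $B$ by $\mathbb G_m$. The induced polarization of $B$ is its Prym polarization, since twice either one is induced by that of $\Pic^0M$. Finally, the pushout of $\Pic^0C_0$ along the character $x$ has class $\pm(p-q)\in\Pic^0M$. Its restriction to $B$ therefore has class $\pm\rho(p-q)$.
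\end{proof}

\section{The Prym map}

We first recall the tetragonal construction. Let $C\to D$ be in $\cR_6$, and let $D\to\PP^1$ have degree $4$. Its fibers define a map from $\PP^1$ to the symmetric power $D^{(4)}$. Put
\[ Z=C^{(4)}\times_{D^{(4)}}\PP^1. \]
For a generic cover in characteristic $0$, the following is known \cite{DS,DonF}. The curve $D$ has exactly five pencils of degree $4$, cut out by the five pencils of conics on the quintic del Pezzo surface containing it. For each, $Z$ has two components $Z_1,Z_2$, both stable under $\sigma$. The covers $Z_j\to Z_j/\sigma$ lie in $\cR_6$ and have the same Prym variety as $C\to D$; call them its \emph{neighbors}. The generic fiber of $\cP_6$ has $27$ points, and the neighbor relation on it is the incidence graph of the lines on a cubic surface. In particular this graph is connected.

\begin{lem}\label{lem:tetra}
Let $V$ be a complete discrete valuation ring of mixed characteristic with algebraically closed residue field. Suppose the closed fiber of $x\in\cR_6(V)$ is generic in its characteristic. Then every neighbor of the generic fiber of $x$ extends to a point of $\cR_6(V)$.
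\end{lem}

\begin{proof}
On the quintic del Pezzo surface $S\subset\PP^5$, quadrics cut out the complete linear system of degree $4$ on each conic. On a smooth conic, the divisors supported at two or fewer points have codimension $2$. The conics move in one-parameter families, and the finitely many singular ones are reduced. So, in any characteristic, a general $D\in|-2K_S|$ meets every conic in at least three distinct points.

By Lemma \ref{lem:dp}, the base curve of $x$ lies on such a surface over $V$. Thus each of its five pencils extends to a finite map $D\to\PP^1_V$ whose geometric fibers all have at least three points.

Form $Z$ over $V$. At a divisor not containing a pair $p+\sigma p$, the map $C^{(4)}\to D^{(4)}$ is \'etale, so $Z$ is \'etale over $\PP^1_V$. Any other point of $Z$ has the form $p+\sigma p+r+s$ with $\pi p,\pi r,\pi s$ distinct. There $C^{(4)}\to D^{(4)}$ is \'etale locally the product of $D\times D\to D^{(2)}$ with an identity map. As $D\times D$ is the universal divisor over $D^{(2)}$, the curve $Z$ is \'etale locally isomorphic to $D$ near $\pi p$.

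Hence $Z$ is smooth and proper over $V$, and it splits into two components as its geometric generic fiber does. A divisor fixed by $\sigma$ would lie over a fiber with at most two points, so $\sigma$ acts freely on $Z$.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{thma}
For $g\leq6$ the map $\cP_g\otimes k$ is dominant and generically smooth. For $g=6$ it has degree $27$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:smooth}, since $\cA_{g-1}\otimes k$ is irreducible \cite{FC}. For the second we may take $k=\overline{\F}_p$.

Lift a generic point of $\cA_5\otimes k$ to a ring $V$ as in Lemma \ref{lem:tetra}. The generic fiber of the lift is generic in characteristic $0$, so it has $27$ preimages. After enlarging $V$, they are all defined over its fraction field. Call a preimage \emph{good} if it extends to $\cR_6(V)$.

Both stacks have relative dimension $15$, so every preimage of the closed point is generic in $\cR_6\otimes k$, and $\cP_6$ is \'etale there. By Hensel's lemma these preimages correspond bijectively to the good ones. There is at least one by dominance, and every neighbor of a good preimage is good by Lemma \ref{lem:tetra}. The neighbor graph is connected, so all $27$ are good.
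\end{proof}

We turn to Theorem B. For $M\to N$ in $\cR_h$ with Prym variety $B$, define
\[ \delta:M\times M\to B,\qquad\delta(p,q)=\rho(p-q). \]
Since $\rho\sigma=-\rho$, we have $\delta(p,q)=\delta(\sigma q,\sigma p)$.

\begin{lem}\label{lem:diff}
Let $h\geq6$, and let $M\to N$ and $M'\to N'$ be generic points of $\cR_h\otimes k$ with values in the same field $\Omega_0$.
\begin{enumerate}
\item[(i)] The map $\delta$ is generically unramified.
\item[(ii)] Let $\alpha:B\to B'$ be an isomorphism. Suppose $\alpha\delta(p,q)=\delta'(p',q')$ over an extension of $\Omega_0$, where $(p,q)$ is generic over $\Omega_0$. Then $\alpha$ is induced by an isomorphism of covers carrying $(p,q)$ to $(p',q')$ or to $(\sigma q',\sigma p')$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $p_0\in M(\Omega_0)$ and let $a:M\to B$ be given by $a(p)=\rho(p-p_0)$. As $\rho$ is smooth, $a^*:H^0(B,\Omega^1_B)\to H^0(M,\omega_M)$ is injective. The tangent directions of $a$ therefore define a nondegenerate morphism
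\[ \gamma:M\to\PP(\operatorname{Lie}B)=\PP^{h-2} \]
of degree at most $4h-4$. Since $a\circ\sigma+a$ is constant, $\gamma$ factors through a map from $N$ of degree at most $2h-2$. By Lemma \ref{lem:bir}, this map is birational onto its image, and it remains so after projection from any point.

The map $a$ is also birational onto its image. Indeed, $\gamma$ factors rationally through $a(M)$, so the function field of $a(M)$ contains that of $N$. It is strictly larger because $a\circ\sigma\neq a$.

At a generic pair $(p,q)$, the image of $d\delta$ is the plane spanned by the distinct directions $\gamma(p)$ and $\gamma(q)$. This proves (i).

For (ii), identify $B$ with $B'$ by $\alpha$. The point $\delta(p,q)=\delta'(p',q')$ has transcendence degree $2$ over $\Omega_0$. So $(p',q')$ is generic too, and the images of $\delta$ and $\delta'$ are the same surface. Comparing tangent planes, we see that $\gamma(p),\gamma(q),\gamma'(p'),\gamma'(q')$ are collinear.

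Suppose $\gamma(p)$ differs from both $\gamma'(p')$ and $\gamma'(q')$. Projection from $\gamma(p)$ gives a birational morphism on $N'$, defined over $\overline{\Omega_0(p)}$, which identifies the distinct points $\pi p'$ and $\pi q'$. A birational morphism of curves identifies only finitely many pairs. Hence $p'$ and $q'$ are both algebraic over $\Omega_0(p)$, a contradiction.

The same argument applies to $q$. After replacing $(p',q')$ by $(\sigma q',\sigma p')$ if necessary, we have $\gamma(p)=\gamma'(p')$ and $\gamma(q)=\gamma'(q')$. Therefore
\[ c=a(p)-a'(p')=a(q)-a'(q') \]
is defined over $\overline{\Omega_0(p)}\cap\overline{\Omega_0(q)}=\Omega_0$, and $a(M)=a'(M')+c$. We obtain an isomorphism $\phi:M\to M'$ with $a'\circ\phi=a-c$, sending $(p,q)$ to $(p',q')$. It satisfies $\gamma'\circ\phi=\gamma$, so it is an isomorphism of covers. It induces $\alpha$ because the image of $\delta$ generates $B$.
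\end{proof}

The next lemma controls all degenerations with a given limit, including the wild ones. In characteristic $0$ the word ``ordinary'' is to be ignored.

\begin{lem}\label{lem:limit}
Let $n\geq5$, and let $V$ be a complete discrete valuation ring containing $k$, with algebraically closed residue field. Let $C\to D$ be a point of $\cR_{n+2}$ over its fraction field, such that $C$ has a stable model over $V$ and the Prym variety has reduction $(B,u)$ in the boundary of $\cA'_{n+1}$. Assume that $B$ is simple and ordinary with $3n$ moduli, and that $(B,u)$ has $3n+2$ moduli. Then the cover extends to $\cR'_{n+2}(V)$, with closed point in $\Delta$.
\end{lem}

\begin{proof}
The involution extends to the stable model of $C$. Let $C_0$ be its closed fiber and $\widetilde\Gamma$ the dual graph. The maps $i$ and $\rho$ extend to semi-abelian models, so the extension $G$ defined by $(B,u)$ is isogenous to $(1-\sigma)\Pic^0C_0$. In particular, the anti-invariant part of $H_1(\widetilde\Gamma,\Z)$ has rank one.

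\emph{Step 1: the abelian part.} The variety $B$ is isogenous to a product indexed by the $\sigma$-orbits of components $M$ of the normalization of $C_0$. A pair of exchanged components contributes $\Pic^0M$. A stable component contributes $(1-\sigma)\Pic^0M$, which is zero if $\sigma$ is trivial on $M$. As $B$ is simple, exactly one orbit contributes; fix $M$ in it.

An ordinary abelian variety has only finitely many subgroup schemes of each order. So $B$ and its polarization are defined over any algebraically closed field of definition of this factor, which therefore has at least $3n$ moduli. A Jacobian of dimension $n$ has at most $3n-3$. Thus $M$ is stable under $\sigma$, and $\pi:M\to N=M/\sigma$ is a separable double cover of a curve of genus $h\geq1$.

Let $2r$ be the degree of the different, so that $n=h-1+r$. Whether or not the ramification is tame, the first-order deformations of $\pi$ with $N$ fixed form the space $H^0(M,\pi^*T_N/T_M)$, of dimension $2r$. So the cover has at most $2n+1$ moduli if $h=1$, and at most $3h-3+2r=3n-r$ moduli if $h\geq2$. It follows that $r=0$.

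We conclude that $\sigma$ acts freely on $M$, which has genus $2n+1$, and that $M\to N$ is generic in $\cR_{n+1}\otimes k$. Both this cover and $B$ are defined over an algebraically closed field $\Omega_0$ of transcendence degree $3n$.

\emph{Step 2: the extension class.} Let $y\in H_1(\widetilde\Gamma,\Z)$ be the image under $\rho^*$ of a generator of the character group of $G$. It is a nonzero anti-invariant cycle, so its support $\Gamma_y$ is stable under $\sigma$.

By functoriality of extension classes, $\rho$ gives a homomorphism $B\to\Pic^0M$ with finite kernel, taking $u$ to the class of a divisor supported on the branches of the edges of $\Gamma_y$ at $M$. This homomorphism is defined over $\Omega_0$, while $u$ has transcendence degree $2$ over $\Omega_0$. So these branches include at least two $\sigma$-orbits of points of $M$. As $\sigma$ is free on $M$, the vertex $M$ has valence at least $4$ in $\Gamma_y$.

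\emph{Step 3: the graph.} Since $C_0$ has arithmetic genus $2n+3$, we have $b_1(\widetilde\Gamma)\leq2$. The support of a cycle has no leaves, and
\[ \sum_{v\in\Gamma_y}(\operatorname{val}v-2)=2b_1(\Gamma_y)-2b_0(\Gamma_y)\leq2. \]
Equality must hold. So $\Gamma_y$ consists of two circuits through $M$, the graph $\widetilde\Gamma$ is obtained from it by attaching trees, and all components other than $M$ are rational. By stability there are no other components.

Hence $C_0$ is obtained from $M$ by gluing four points $p,\sigma p,q,\sigma q$ in pairs. If $p$ were glued to $\sigma p$, both loops would be anti-invariant, contrary to the rank being one. So $C_0$ has the form \eqref{eq:nodal}. In particular $\sigma$ acts freely on the stable model, and the quotient map is the required extension.
\end{proof}

We close this section with the proof of Theorem B.

\begin{thm}\label{thmb}
Let $g\geq7$, and let $x$ be a generic point of $\cR_g\otimes k$. Then $\cP_g$ is unramified at $x$, and every cover with the same principally polarized Prym variety is isomorphic to $x$. The induced map of coarse spaces is birational onto its image.
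\end{thm}

\begin{proof}
We first prove, by induction on $g\geq6$, the statement
\begin{quote}
$(*_g)$\quad $\cP_g\otimes k$ is generically unramified, and the generic Prym variety is ordinary with endomorphism ring $\Z$.
\end{quote}
For $g=6$ this follows from Theorem \ref{thma}. Let $g\geq7$, let $x_0=(M\to N,p,q)$ be a generic point of $\Delta$, and let $(B,u)$ be its image.

Consider a tangent vector at $x_0$ killed by the extended Prym map. By the multiplicity statement in Lemma \ref{lem:nodal}, it is tangent to $\Delta$. It does not deform $B$, so by $(*_{g-1})$ it does not deform $M\to N$. It does not move $u$, so it vanishes by Lemma \ref{lem:diff}(i). Thus the extended map is unramified at $x_0$, and hence generically.

The semi-abelian variety $G$ defined by $(B,u)$ is ordinary. Also $\End G=\Z$, because $\End B=\Z$ and $u$ has infinite order. Both properties pass to the generic Prym variety, which specializes to $G$. This proves $(*_g)$.

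Now fix $g\geq7$ and put $n=g-2$. By $(*_{g-1})$ and Lemma \ref{lem:diff}(i), the pair $(B,u)$ satisfies the hypotheses of Lemma \ref{lem:limit}. Choose a complete discrete valuation ring $V$ with algebraically closed residue field, and a point $x\in\cR_g'(V)$ with closed fiber $x_0$ whose generic fiber is generic in $\cR_g\otimes k$. Let $x'$ be any cover over the algebraic closure of the fraction field, with an isomorphism $\psi:\cP_g(x)\to\cP_g(x')$.

After enlarging $V$, Lemma \ref{lem:limit} extends $x'$ over $V$, with closed fiber $x_0'=(M'\to N',p',q')$ in $\Delta$. Since $\cA'_{g-1}$ is separated, $\psi$ extends as well. Let $(\alpha,\epsilon):(B,u)\to(B',u')$ be its reduction. Exchanging $p'$ and $q'$ if necessary, we may assume $\epsilon=1$.

As $B$ has $3n=\dim\cR_{g-1}$ moduli, both covers $M\to N$ and $M'\to N'$ are generic. They and $\alpha$ are defined over the algebraic closure $\Omega_0$ of the field of moduli of $B$, and $(p,q)$ is generic over $\Omega_0$. Lemma \ref{lem:diff}(ii) now gives an isomorphism $x_0\simeq x_0'$ inducing $\alpha$. It induces $(\alpha,\epsilon)$, since $2u\neq0$.

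The triple $(x,x',\psi)$ is thus a $V$-point of the fiber square of the extended Prym map, and its closed point lifts to the diagonal. The diagonal is \'etale at $x_0$, because the map is unramified there. By Hensel's lemma the whole point lifts, so $x\simeq x'$.

Finally, the generic Prym variety has automorphism group $\{\pm1\}$ by $(*_g)$, and the generic cover has automorphism group $\{1,\sigma\}$. Near these points both stacks are $\Z/2\Z$-gerbes, hence \'etale, over their coarse spaces. The map of coarse spaces is therefore generically unramified and generically injective, that is, birational onto its image.
\end{proof}

\section{Proof of Theorem C}

A ternary quadratic form $ay_0^2+by_1^2+cy_2^2+uy_1y_2+vy_0y_2+wy_0y_1$ defines a singular conic exactly when its discriminant
\[ \disc=4abc+uvw-au^2-bv^2-cw^2 \]
vanishes. Let $W$ be the affine space over $\Z$ of forms $Q(x,y)$ of bidegree $(2,2)$ on $\PP^2\times\PP^2$. Let $W^\circ$ be the open subset where $Q(x,\cdot)$ is neither zero nor a double line for any geometric point $x$. Taking the discriminant in $y$ sends $Q$ to a sextic form in $x$.

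\begin{lem}\label{lem:disc}
The discriminant is a smooth morphism from $W^\circ$ to the space of sextic forms over $\Z$.
\end{lem}

\begin{proof}
It suffices to show that the differential is surjective over $k$. The partial derivatives of $\disc$ generate the ideal
\[ I=(4bc-u^2,\ 4ac-v^2,\ 4ab-w^2,\ vw-2au,\ uw-2bv,\ uv-2cw). \]
In characteristic different from $2$ this is the ideal of the Veronese surface, and in characteristic $2$ it is $(u,v,w)^2$. In both cases its zeros are the squares of linear forms, and $k[a,\dots,w]/I$ is Cohen--Macaulay with Hilbert series $(1+3t)/(1-t)^3$.

Let $Q\in W^\circ(k)$, and let $I_Q\subset k[x_0,x_1,x_2]$ be obtained from $I$ by substituting the coefficients $a(x),\dots,w(x)$ of $Q$. The image of the differential at $Q$ is the degree $6$ part of $I_Q$.

Give $a,\dots,w$ degree $2$. Since $Q\in W^\circ$, the six elements $a-a(x),\dots,w-w(x)$ are a system of parameters in the Cohen--Macaulay ring $k[x,a,\dots,w]/I$, hence a regular sequence. So $k[x]/I_Q$ has Hilbert series $(1+3t^2)(1+t)^3$, and it vanishes in degree $6$.
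\end{proof}

Let $Q\in W^\circ$ have discriminant curve $E\subset\PP^2$. Near a point of $E$ the polar form of $Q(x,\cdot)$ has rank at least $2$, so after a change of basis
\begin{equation}\label{eq:local}
Q=H(y_0,y_1)+fy_2^2,
\end{equation}
where $H$ has unit discriminant and $f$ is a local equation of $E$. The lines in the singular conics correspond to the zeros of $H$. They therefore form an \'etale double cover $\widetilde E\to E$, in every characteristic.

We also read off from \eqref{eq:local} that the singular scheme of $\{Q=0\}$ maps isomorphically onto that of $E$. The singular point above $x$ is the vertex of the conic $Q(x,\cdot)$.

For $\nu\in\{4,5\}$, let $Y$ be the fiber product of $W^\circ$ and $\Sigma_\nu$ over the space of sextics. It is smooth over $\Sigma_\nu$ by Lemma \ref{lem:disc}, hence smooth over $\Z$. By the last paragraph, $Y$ parametrizes points $z_j=(p_j,r_j)\in\PP^2\times\PP^2$ for $1\leq j\leq\nu$, with no three $p_j$ collinear, together with a form $Q\in W^\circ$ singular at all $z_j$.

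\begin{lem}\label{lem:exist}
The map $Y\otimes k\to(\PP^2\times\PP^2)^\nu$ is dominant.
\end{lem}

\begin{proof}
It is enough to treat $\nu=5$. The bilinear forms vanishing at five general points $z_j$ form a space $L$ of dimension $4$. This is a general such space, since a general $\PP^4\subset\PP^8$ is spanned by its intersection with the Segre variety.

Consider the map $L\to H^0(\PP^2,\cO(1))$ given by evaluation at $x$. Among $3\times4$ matrices, those of rank at most $2$ have codimension $2$, and those of rank at most $1$ have codimension $6$. So this map has rank $3$, except at finitely many $x$ where it has rank $2$.

Let $Q$ be the image of a general element of $\Sym^2L$; it is singular at every $z_j$. Where the rank is $3$, the conic $Q(x,\cdot)$ is arbitrary, so being a square imposes three conditions, while $x$ has only two parameters. At the remaining finitely many $x$, the general conic is a pair of distinct lines. Hence $Q\in W^\circ$.
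\end{proof}

\begin{lem}\label{lem:conn}
Take a point of $Y(k)$ above $\Sigma_\nu^\circ$ such that no three $r_j$ are collinear. Then the pullback of $\widetilde E\to E$ to the normalization $D$ of $E$ is connected.
\end{lem}

\begin{proof}
Since $Y$ is smooth over $\Z$, the point lifts to characteristic $0$, and connectedness is constant in smooth proper families. So we may assume that $k$ has characteristic $0$. The symmetric matrix of $Q$ then gives an exact sequence
\[ 0\to\cO_{\PP^2}(-4)^3\to\cO_{\PP^2}(-2)^3\to\cN\to0, \]
where $\cN$ is the $2$-torsion line bundle on $E$ defining $\widetilde E$ \cite[Chapter VI]{BeaJ}. Thus $H^0(\cN(1))=0$. The space $H^0(\cN(2))$ has dimension $3$, has no base points, and defines the map sending $x$ to the vertex of its conic.

Suppose $\cN$ is trivial on $D$. Then it is obtained from $\cO_D$ by gluing with the sign $-1$ at a set $T$ of nodes and with $+1$ at the others. For $m\leq2$, the forms of degree $m$ vanishing on $T$ embed in $H^0(\cN(m))$. Taking $m=1$ gives $|T|\geq3$. Taking $m=2$ gives $6-|T|$ independent sections of $\cN(2)$ vanishing on $T$.

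If $|T|=3$, then $\cN(2)$ has base points. If $|T|=4$, then four of the $r_j$ coincide. If $|T|=5$, then the $r_j$ are collinear. Each case is a contradiction.
\end{proof}

\begin{thm}\label{thmc}
Let $K$ be any field and $g\in\{5,6\}$. There is a nonempty open subset of an affine space over $K$ with a smooth dominant morphism to $\cR_g\otimes K$ whose composite with $\cP_g$ is also smooth and dominant. In particular the coarse spaces of $\cR_g$ and $\cA_{g-1}$ are separably unirational over $K$.
\end{thm}

\begin{proof}
Put $\nu=10-g$. Being singular at the points $z_j$ is a linear condition on $Q$. Over a dense open subset of $(\PP^2\times\PP^2)^\nu_K$, the solutions therefore form a vector bundle, and $Y\otimes K$ restricts to an open subset of this bundle. That subset is nonempty by Lemma \ref{lem:exist}. So $Y\otimes K$ has a nonempty open subset $U$, isomorphic to an open subset of an affine space, on which no three $r_j$ are collinear.

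The map $U\to\Sigma_\nu\otimes K$ is smooth, so after shrinking $U$ it lands in $\Sigma_\nu^\circ$. Lemma \ref{lem:conn} then gives a morphism $U\to\cR_g\otimes K$. Its composite to $\cM_g$ is smooth by Lemma \ref{lem:dp}. As $\cR_g\to\cM_g$ is \'etale, the morphism itself is smooth, and it is dominant because $\cR_g\otimes K$ is irreducible.

By Theorem \ref{thma}, after shrinking $U$ once more, the composite with $\cP_g$ is smooth and dominant. The last assertion follows because both stacks are generically \'etale over their coarse spaces.
\end{proof}

\end{document}
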